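\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\flag}{\mathord{\upharpoonright}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
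\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Biorthogonal systems in non-separable normed spaces]{Biorthogonal systems\\ in non-separable normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biorthogonal system, Auerbach system, overcomplete set, WLD Banach space, identity principle}
\subjclass[2020]{46B26, 46B15 (primary), and 46B03, 46C05, 03E75 (secondary).}

\begin{abstract}
We construct, in ZFC, a non-separable inner product space with no uncountable biorthogonal system. This answers a question of H\'ajek and Russo. More generally, every WLD Banach space of density $\omega_1$ has a dense subspace in which each closed subspace has either countable dimension or finite codimension. We also obtain, in ZFC, an equivalent norm on $c_0(\omega_1)$ with no uncountable Auerbach system, which was known under the continuum hypothesis. Both results come from a stronger form of overcompleteness, based on an identity principle for analytic functions of several variables.
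\end{abstract}
\maketitle

\section{Introduction}
Every infinite-dimensional normed space contains an infinite biorthogonal system, and the reason takes only a few lines. Once the pairs $(u_j,f_j)_{j<n}$ have been found, pick a vector $u_n\neq0$ in $\bigcap_{j<n}\ker f_j$. It does not belong to the span of the previous vectors, so the Hahn--Banach theorem provides $f_n$. After infinitely many steps the argument breaks down, since the intersection of the kernels might be too small, even if the space is non-separable. For Banach spaces, whether this difficulty can be overcome depends on set theory. Non-separable Banach spaces with no uncountable biorthogonal system were constructed by Kunen under the continuum hypothesis (CH), see \cite{Neg}, and by Shelah under $\diamondsuit$ \cite{Shelah}. In the opposite direction, Todor\v{c}evi\'c \cite{Tod} proved that there is no such Banach space under Martin's Maximum.\smallskip

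For incomplete spaces, it has long been known that a non-separable inner product space need not contain an uncountable \emph{orthonormal} system \cite{Gudder}; see also \cite{GO} for an algebraic result in the same spirit. These results only involve functionals that are represented by vectors of the space itself. H\'ajek and Russo \cite[Theorem B]{HR} were able to deal with all continuous functionals, at the price of assuming CH: they proved that every weakly Lindel\"of determined (WLD) Banach space of density $\omega_1$ has a dense subspace with no uncountable biorthogonal system. They then asked, at the end of the introduction of \cite{HR}, whether a non-separable normed space without uncountable biorthogonal systems exists in ZFC. In this note we show that it does. In particular, Todor\v{c}evi\'c's theorem cannot be extended to normed spaces in any model of ZFC.\smallskip

Our starting point is the notion of overcomplete set, due to Russo and Somaglia \cite{RS}. In a Banach space of density $\omega_1$, this is a set of cardinality $\omega_1$ that meets each closed hyperplane in a countable set. Its separable ancestor is Klee's curve $t\mapsto\sum_n t^nx_n$ \cite{Klee}: along the curve a functional becomes an analytic function, and so it has few zeros. It is proved in \cite{RS}, under CH, that WLD spaces of density $\omega_1$ have overcomplete sets. Koszmider \cite{Kos1} removed CH by combining Klee's curve with a coherent sequence of injections.

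An overcomplete set cannot contain an uncountable biorthogonal system, but the definition says nothing about the other vectors in its linear span. We therefore ask for more.

\begin{definition}\label{D: strong}
Let $X$ be a Banach space and $F$ be a subspace of $X^*$. A family $(y_\alpha)_{\alpha<\omega_1}$ in $X$ is \emph{strongly overcomplete with respect to $F$} if the following holds for every $n\geq1$. Whenever $(a_\xi)_{\xi<\omega_1}$ are pairwise disjoint $n$-element subsets of $\omega_1$ and $u_\xi$ is a linear combination of $(y_\alpha)_{\alpha\in a_\xi}$ with non-zero coefficients,
$$\dim\{f\in F\colon f(u_\xi)=0\text{ for every }\xi<\omega_1\}<n.$$
When $F=X^*$, we just say that the family is \emph{strongly overcomplete}.
\end{definition}

For $F=X^*$ and $n=1$ this is overcompleteness. For $n\geq2$, Klee's argument leads to an analytic function of $n$ variables, and the identity principle is no longer available: for instance, $s-t^2$ vanishes on uncountably many pairwise disjoint pairs $(s,t)$. Our main observation is that the principle is restored, for all $n$ and all analytic functions at once, if the variables are confined to a suitable Cantor set (Lemma \ref{L: identity}). Thus no enumeration of functionals is needed, and CH plays no r\^ole. This leads to the following result, which, like all the others in the paper, is proved in ZFC.

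\begin{theoremA}
Let $X$ be a WLD Banach space.
\begin{enumerate}[\rm(i)]
\item If $\dens X=\omega_1$, then $X$ has a dense subspace $Y$ such that every closed subspace of $Y$ has either countable dimension or finite codimension. Moreover, $Y$ contains no uncountable biorthogonal system.
\item If $\dens X\geq\omega_2$, then every dense subspace of $X$ contains a biorthogonal system of cardinality $\dens X$.
\end{enumerate}
In particular, there is a non-separable inner product space with no uncountable biorthogonal system.
\end{theoremA}

Theorem A is proved in Section \ref{S: existence}. Its substance is in (i). Part (ii) is included to show that the density $\omega_1$ is optimal; it follows by the argument of \cite[Theorem 3.6]{RS} and should be compared with \cite[Theorem C]{HR}. In Section \ref{S: properties} we show that $Y$ has no infinite-dimensional separable quotient, and that every bounded operator on $Y$ is a finite-rank perturbation of a multiple of the identity. Because of (ii), our method does not reach the following question.

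\begin{problem}
Is there, in ZFC, a normed space of density $\mathfrak c$ with no uncountable biorthogonal system?
\end{problem}

Finally, in Section \ref{S: Auerbach} we apply the construction in a dual space and obtain a result about complete spaces. Day \cite{Day} proved that every infinite-dimensional Banach space contains an infinite Auerbach system. H\'ajek, Kania, and Russo \cite{HKR} showed that WLD spaces of density at least $\omega_2$ contain uncountable ones while, under CH, a renorming of $c_0(\omega_1)$ does not. Subsequently, Koszmider \cite{Kos2} found in ZFC a non-separable Banach space with no uncountable Auerbach system; his space is isomorphic to a subspace of $\ell_\infty$, so it is not WLD. To the best of our knowledge, the next theorem gives the first WLD example in ZFC.

\begin{theoremB}
Let $X$ be either $c_0(\omega_1)$ or $C([0,\omega_1])$ and let $\e>0$. There is a polyhedral norm $\nn\cdot$ on $X$, with $\|\cdot\|_\infty\leq\nn\cdot\leq(1+\e)\|\cdot\|_\infty$, such that $(X,\nn\cdot)$ contains no uncountable Auerbach system.
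\end{theoremB}

\section{Preliminaries}
All spaces are real, and we follow the terminology of \cite{HMVZ}. Subspaces are not assumed to be closed, \emph{dimension} means Hamel dimension, and finite sets count as countable. If $Y$ is a dense subspace of $X$, we identify $Y^*$ with $X^*$. For $Z\subseteq X^*$ we write $Z_\perp:=\bigcap_{f\in Z}\ker f$. A norm is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope.

A family $\{u_\gamma;f_\gamma\}_{\gamma\in\Gamma}\subseteq X\times X^*$ is a \emph{biorthogonal system} in the normed space $X$ if $f_\gamma(u_\gamma)=1$ and $f_\gamma(u_{\gamma'})=0$ for $\gamma\neq\gamma'$. In this case both the vectors and the functionals are linearly independent. It is an \emph{Auerbach system} if, in addition, $\|u_\gamma\|=\|f_\gamma\|=1$ for every $\gamma$, and it is \emph{fundamental} if the vectors $u_\gamma$ are linearly dense. For a fundamental system, the set $\{\gamma\colon f_\gamma(x)\neq0\}$ is countable for each $x\in X$, because $x$ lies in the closed span of countably many $u_\gamma$'s.

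A family $(x_\gamma)_{\gamma\in\Gamma}$ in $X$ \emph{countably supports} a functional $f\in X^*$ if $\{\gamma\colon f(x_\gamma)\neq0\}$ is countable. The only property of WLD spaces that we need is the following one (see \cite[Theorem 5.37]{HMVZ}): a non-separable WLD Banach space $X$ has a fundamental biorthogonal system, of cardinality $\dens X$, whose vectors countably support every element of $X^*$. All reflexive spaces, all spaces $c_0(\Gamma)$, and all spaces $L_1(\mu)$ with $\mu$ finite are WLD.\smallskip

We now turn to set theory. By the $\Delta$-system lemma, given finite sets $(a_\xi)_{\xi<\omega_1}$, there are an uncountable $A\subseteq\omega_1$, a finite set $r$, and $n<\omega$ such that the sets $a_\xi$ $(\xi\in A)$ contain $r$ and the sets $a_\xi\setminus r$ $(\xi\in A)$ are pairwise disjoint and have $n$ elements each. We also use two further classical results. The first one is the core of the usual construction of an Aronszajn tree (see \cite[Chapter II, \S5]{Kunen}, or \cite[Section 3]{Kos1}).

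\begin{theorem}\label{T: coherent}
There are injections $\pi_\alpha\colon\alpha\to\omega$ $(\alpha<\omega_1)$ any two of which differ at only finitely many points of their common domain. In particular, the set $\{\pi_\alpha\flag\delta\colon\delta\leq\alpha<\omega_1\}$ is countable for every $\delta<\omega_1$.
\end{theorem}

Composing with the map $k\mapsto2^k$, we may and do assume that \emph{all values of each $\pi_\alpha$ are powers of $2$}. This is only relevant for Section \ref{S: operators}.

\begin{theorem}[Hajnal, \cite{Hajnal}]\label{T: Hajnal}
Let $\kappa\geq\omega_2$ be a cardinal and let $g(\alpha)$ be a countable subset of $\kappa$, for each $\alpha<\kappa$. Then there is $H\subseteq\kappa$ with $|H|=\kappa$ such that $\beta\notin g(\alpha)$ for all distinct $\alpha,\beta\in H$.
\end{theorem}

\section{Existence results}\label{S: existence}
In this section we construct strongly overcomplete families and we deduce Theorem A. We allow some functionals not to be countably supported, since Section \ref{S: Auerbach} requires this generality.

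\begin{theorem}\label{T: existence}
Let $(x_\alpha)_{\alpha<\omega_1}$ be a linearly dense family in a Banach space $X$ and let $F$ be the space of all functionals in $X^*$ that it countably supports. Then $X$ contains a linearly dense family that is strongly overcomplete with respect to $F$.
\end{theorem}

\begin{corollary}\label{C: WLD}
Every WLD Banach space of density $\omega_1$ contains a strongly overcomplete family.
\end{corollary}

We begin with the identity principle. The Cantor set below is given by rapidly decreasing series, in the manner of von Neumann's algebraically independent numbers \cite{vN}. Cantor sets with gaps of very different sizes are also a known obstruction to the existence of smooth maps between sets of reals, cf.\ \cite{Kunen2}.

Let us call a collection of $n$-tuples \emph{disjoint} if every tuple has $n$ distinct entries and no two tuples have an entry in common.

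\begin{lemma}\label{L: identity}
There is a set $\Lambda\subseteq[0,1/3]$, homeomorphic to the Cantor set, with the following property. If $n\geq1$ and $\Phi\colon(-1,1)^n\to\R$ is real analytic and not identically zero, then every disjoint collection of tuples in $\Lambda^n$ on which $\Phi$ vanishes is countable.
\end{lemma}

\begin{proof}
Let $\nu\colon2^{<\omega}\to\{1,2,\dots\}$ be a bijection such that $\nu(\sigma)<\nu(\tau)$ whenever $\sigma$ is shorter than $\tau$. Put $\e_j:=4^{-j!}$ for $j\geq1$. Then $\e_{j+1}=\e_j^{j+1}\leq\e_j/4$, whence $\sum_{i>j}\e_i\leq\e_j/3$. Define
$$h(b):=\sum_{m<\omega}b(m)\,\e_{\nu(b\flag m)}\in[0,1/3]\qquad(b\in2^\omega).$$
Let $b\neq b'$ and let $\sigma$ be their longest common initial segment, say of length $m$. In the series for $h(b)$ and $h(b')$, the terms of index less than $m$ agree, those of index $m$ differ by $\e_{\nu(\sigma)}$, and both remainders belong to $[0,\e_{\nu(\sigma)}/3]$. Therefore
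\begin{equation}\label{E: gaps}
\tfrac12\,\e_{\nu(\sigma)}\leq|h(b)-h(b')|\leq2\,\e_{\nu(\sigma)}.
\end{equation}
In particular, $h$ is a homeomorphism of $2^\omega$ onto $\Lambda:=h(2^\omega)$.

Suppose that $\Phi$ vanishes on an uncountable disjoint collection $S\subseteq\Lambda^n$. An uncountable subset of $\R^n$ has a non-isolated point, so there are $a\in S$ and $t^k\in S\setminus\{a\}$ $(k<\omega)$ with $t^k\to a$. Write $a_i=h(b_i)$ and $t^k_i=h(b_i^k)$, for $i=1,\dots,n$. Since $S$ is disjoint, $b_1,\dots,b_n$ are distinct and $b_i^k\neq b_i$. Let $\sigma_i^k$ be the longest common initial segment of $b_i^k$ and $b_i$. As $b_i^k\to b_i$, the length of $\sigma_i^k$ tends to infinity with $k$; hence $\sigma_1^k,\dots,\sigma_n^k$ are distinct for large $k$. After passing to a subsequence and permuting the variables, we can assume that
$$\nu(\sigma_1^k)<\dots<\nu(\sigma_n^k)\qquad(k<\omega).$$
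Set $d^k:=t^k-a$. If $i<n$, $M<\omega$, and $j:=\nu(\sigma_i^k)$, then \eqref{E: gaps} gives
$$\frac{|d_{i+1}^k|}{|d_i^k|^M}\leq\frac{2\e_{j+1}}{(\e_j/2)^M}=2^{M+1}\e_j^{\,j+1-M},$$
and $j\to\infty$ as $k\to\infty$. To summarise,
\begin{equation}\label{E: scales}
0\neq d_i^k\to0\quad(i\leq n),\qquad d_{i+1}^k=o\big(|d_i^k|^M\big)\quad(i<n,\ M<\omega).
\end{equation}

\begin{claim}\label{Cl: lower}
Let $1\leq l\leq n$ and let $\Psi$ be given, near the origin of $\R^l$, by a non-zero convergent power series. Then there are $c>0$ and $M<\omega$ such that $|\Psi(d_1^k,\dots,d_l^k)|\geq c|d_l^k|^M$ for all large $k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Cl: lower}]
For $l=1$, we can take as $M$ the order of vanishing of $\Psi$ at $0$. For $l>1$, we factor out the largest possible power of the last variable and write
$$\Psi(s_1,\dots,s_l)=s_l^m\big(\Psi_0(s_1,\dots,s_{l-1})+s_l\Psi_1(s_1,\dots,s_l)\big),$$
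where $\Psi_0$ is a non-zero convergent power series and $\Psi_1$ is bounded near the origin. By induction, $|\Psi_0(d_1^k,\dots,d_{l-1}^k)|\geq c|d_{l-1}^k|^M$ for some $c>0$ and $M$ and all large $k$. By \eqref{E: scales}, the second term in the bracket, evaluated at $(d_1^k,\dots,d_l^k)$, is $o(|d_{l-1}^k|^M)$. Thus, for large $k$,
$$|\Psi(d_1^k,\dots,d_l^k)|\geq\tfrac c2\,|d_l^k|^m|d_{l-1}^k|^M\geq\tfrac c2\,|d_l^k|^{m+M}.\qedhere$$
\end{proof}

Since $(-1,1)^n$ is connected, the Taylor series of $\Phi$ at $a$ is non-zero. The claim, applied to $\Psi:=\Phi(a+\cdot)$, shows that $\Phi(t^k)\neq0$ for large $k$, a contradiction.
\end{proof}

Now let $X$, $(x_\alpha)_{\alpha<\omega_1}$, and $F$ be as in Theorem \ref{T: existence}. By rescaling, we assume that $\|x_\alpha\|\leq1$ for every $\alpha$. Choose distinct numbers $\lambda_\alpha\in\Lambda$ $(\alpha<\omega_1)$ and define
\begin{equation}\label{E: vectors}
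y_\alpha:=x_\alpha+\sum_{\beta<\alpha}\lambda_\alpha^{\pi_\alpha(\beta)}x_\beta\qquad(\alpha<\omega_1).
\end{equation}
The series converges absolutely, as $\pi_\alpha$ is injective. Vectors of this shape go back to \cite{HKR} and \cite{HR}, where the parameters are selected recursively, under CH, so that certain determinants do not vanish. The idea of taking coherent exponents comes from \cite{Kos1}.

We say that a function $P\colon X^n\to\R$ is \emph{admissible} if there are $f_1,\dots,f_m\in F$ and $k_1,\dots,k_n\in\{1,2\}$ such that $P(z_1,\dots,z_n)$ is a polynomial in the numbers $f_j(z_i)$ which, for each $i$, is homogeneous of degree $k_i$ in $f_1(z_i),\dots,f_m(z_i)$.

\begin{proposition}\label{P: polynomial}
Let $P\colon X^n\to\R$ be admissible and not identically zero, and let $\mathcal A\subseteq\omega_1^n$ be an uncountable disjoint collection. Then $P(y_{\alpha_1},\dots,y_{\alpha_n})\neq0$ for some $(\alpha_1,\dots,\alpha_n)\in\mathcal A$.
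\end{proposition}

\begin{proof}
Let $f_j$ and $k_i$ witness that $P$ is admissible. Pick $\delta<\omega_1$ such that $f_j(x_\beta)=0$ for all $j\leq m$ and $\beta\geq\delta$. As $\mathcal A$ is disjoint, we can discard countably many tuples and assume that all entries of all tuples are at least $\delta$. By Theorem \ref{T: coherent}, after passing to an uncountable subcollection, there are injections $s_1,\dots,s_n$ of $\delta$ into the powers of $2$ such that
$$\pi_{\alpha_i}\flag\delta=s_i\qquad\text{for all }(\alpha_1,\dots,\alpha_n)\in\mathcal A\text{ and }i\leq n.$$
For $t,t_1,\dots,t_n\in(-1,1)$, set
$$g_i(t):=\sum_{\beta<\delta}t^{s_i(\beta)}x_\beta,\qquad\Phi(t_1,\dots,t_n):=P\big(g_1(t_1),\dots,g_n(t_n)\big).$$
For every tuple in $\mathcal A$ we have $f_j(y_{\alpha_i})=f_j(g_i(\lambda_{\alpha_i}))$, by the choice of $\delta$. Consequently,
$$P(y_{\alpha_1},\dots,y_{\alpha_n})=\Phi(\lambda_{\alpha_1},\dots,\lambda_{\alpha_n}).$$
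The tuples $(\lambda_{\alpha_1},\dots,\lambda_{\alpha_n})$ form an uncountable disjoint collection in $\Lambda^n$. By Lemma \ref{L: identity}, it is thus enough to show that $\Phi$ is analytic and not identically zero.

If the scalars $(a_{i,\beta})_{\beta<\delta}$ are absolutely summable for each $i$, multiplying out gives
\begin{equation}\label{E: expansion}
P\Big(\sum_{\beta<\delta}a_{1,\beta}x_\beta,\dots,\sum_{\beta<\delta}a_{n,\beta}x_\beta\Big)=\sum_{B_1,\dots,B_n}c(B_1,\dots,B_n)\prod_{i=1}^n\prod_{\beta\in B_i}a_{i,\beta}.
\end{equation}
Here $B_i$ ranges over the multisets of $k_i$ elements of $\delta$, and the coefficients $c(B_1,\dots,B_n)$ are bounded and do not depend on the scalars. They are not all zero. Indeed, otherwise $P$ would vanish on $(\spn\{x_\beta\}_{\beta<\delta})^n$, hence on $(\spn\{x_\beta\}_{\beta<\omega_1})^n$ by the choice of $\delta$, and hence on $X^n$ by continuity.

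The substitution $a_{i,\beta}=t_i^{s_i(\beta)}$ turns the product in \eqref{E: expansion} into the monomial in which $t_i$ has exponent $\sum_{\beta\in B_i}s_i(\beta)$. This exponent determines $B_i$, because $s_i$ is injective and, when $k_i=2$, a sum of two powers of $2$ determines its summands. So different choices of $(B_1,\dots,B_n)$ yield different monomials. It follows that $\Phi$ is the sum of a non-zero power series with bounded coefficients, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: existence}]
We show that the family \eqref{E: vectors} works. If the closed linear span of $(y_\alpha)_{\alpha<\omega_1}$ contains $x_\beta$ for every $\beta<\gamma$, then it contains $x_\gamma$, by \eqref{E: vectors}. By transfinite induction, the family is linearly dense.

Let $n$, $a_\xi$, and $u_\xi$ be as in Definition \ref{D: strong}, and suppose that linearly independent functionals $f_1,\dots,f_n\in F$ vanish on every $u_\xi$. The function
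$$P(z_1,\dots,z_n):=\det\big(f_j(z_i)\big)_{i,j=1}^n$$
is admissible and, by linear independence, not identically zero. On the other hand, if $a_\xi=\{\alpha_1,\dots,\alpha_n\}$, the equations $f_j(u_\xi)=0$ $(j\leq n)$ give a non-trivial linear relation among the rows of the matrix $(f_j(y_{\alpha_i}))_{i,j}$. Hence $P(y_{\alpha_1},\dots,y_{\alpha_n})=0$ for every $\xi<\omega_1$, which contradicts Proposition \ref{P: polynomial}.
\end{proof}

The next result explains what strong overcompleteness means for the linear span.

\begin{proposition}\label{P: annihilator}
Let $(y_\alpha)_{\alpha<\omega_1}$ be strongly overcomplete with respect to $F$ and let $Y$ be its linear span. Then $Y\cap Z_\perp$ has countable dimension, for every infinite-dimensional subspace $Z$ of $F$.
\end{proposition}

\begin{proof}
Suppose that $(v_\xi)_{\xi<\omega_1}$ are linearly independent vectors in $Y\cap Z_\perp$. Write $v_\xi=\sum_{\alpha\in a_\xi}c_{\xi,\alpha}y_\alpha$, with $a_\xi$ finite and all coefficients non-zero. By the $\Delta$-system lemma, we can assume that every $a_\xi$ contains a fixed finite set $r$ and that the sets $a_\xi\setminus r$ are pairwise disjoint and have $n$ elements. Here $n\geq1$, since the $v_\xi$'s do not all belong to the finite-dimensional space $\spn\{y_\alpha\}_{\alpha\in r}$. The space
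$$Z_0:=\{f\in Z\colon f(y_\alpha)=0\text{ for every }\alpha\in r\}$$
is infinite-dimensional, and its elements vanish on all the vectors $u_\xi:=\sum_{\alpha\in a_\xi\setminus r}c_{\xi,\alpha}y_\alpha$. This is contrary to Definition \ref{D: strong}.
\end{proof}

Theorem A(i) is the particular case of the following corollary in which all functionals are countably supported.

\begin{corollary}\label{C: dichotomy}
Let $X$ be a Banach space with a linearly dense family $(x_\alpha)_{\alpha<\omega_1}$ that countably supports every element of a finite-codimensional subspace of $X^*$. Then $X$ has a dense subspace $Y$ such that:
\begin{enumerate}[\rm(i)]
\item every closed subspace of $Y$ has either countable dimension or finite codimension;
\item $Y$ contains no uncountable biorthogonal system.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be as in Theorem \ref{T: existence} and let $Y$ be the span of the vectors \eqref{E: vectors}. Every infinite-dimensional subspace $Z$ of $X^*$ meets $F$ in an infinite-dimensional subspace. Hence $Y\cap Z_\perp$ has countable dimension, by Proposition \ref{P: annihilator}.

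If $W$ is a closed subspace of $Y$ of infinite codimension, its annihilator $Z\cong(Y/W)^*$ is infinite-dimensional and $W\subseteq Y\cap Z_\perp$. This proves (i). If $\{u_\xi;f_\xi\}_{\xi<\omega_1}$ were a biorthogonal system in $Y$, then $Z:=\spn\{f_n\}_{n<\omega}$ would be infinite-dimensional and $(u_\xi)_{\omega\leq\xi<\omega_1}$ would be linearly independent vectors in $Y\cap Z_\perp$. This proves (ii).
\end{proof}

A dense subspace of a non-separable space is non-separable, so the choice $X=\ell_2(\omega_1)$ gives the last assertion of Theorem A. It remains to prove part (ii), which follows from the next result.

\begin{proposition}
Let $X$ be a Banach space with a fundamental biorthogonal system $\{x_\alpha;f_\alpha\}_{\alpha<\kappa}$, where $\kappa\geq\omega_2$. Then every dense subspace $Y$ of $X$ contains a biorthogonal system of cardinality $\kappa$.
\end{proposition}

\begin{proof}
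By density, there are $u_\alpha\in Y$ with $f_\alpha(u_\alpha)=1$. The sets $g(\alpha):=\{\beta\colon f_\beta(u_\alpha)\neq0\}$ are countable. If $H$ is given by Theorem \ref{T: Hajnal}, the system $\{u_\alpha;f_\alpha\}_{\alpha\in H}$ is biorthogonal.
\end{proof}

\begin{remark}
Corollary \ref{C: dichotomy} also applies to $C([0,\omega_1])$, which is not WLD. Indeed, as noted in \cite{Kos1}, the constant function $1$ and the functions $1_{(\alpha,\omega_1]}$ $(\alpha<\omega_1)$ are linearly dense, and they countably support every measure with no atom at $\omega_1$. Some assumption on $X$ is necessary, though. A dense subspace of $\ell_1(\omega_1)$ contains a family of vectors within distance $1/2$ of the respective unit vectors; such a family is equivalent to the canonical basis, so it admits biorthogonal functionals.
\end{remark}

\section{Properties of the dense subspaces}\label{S: properties}
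Throughout this section, $X$ is a WLD Banach space of density $\omega_1$, the linearly dense family $(x_\alpha)_{\alpha<\omega_1}$ countably supports every functional, and $Y$ is the span of the vectors \eqref{E: vectors}. Our aim is to show how little of the structure of $X$ survives in $Y$, even when $X$ is a Hilbert space.

\subsection{Quotients}
According to the recent preprint \cite{OAI} (see also \cite{Argyros}), it is independent of ZFC whether every Banach space of density $\omega_1$ has an infinite-dimensional separable quotient. For normed spaces, Theorem A gives a counterexample outright.

\begin{corollary}
Every bounded operator from $Y$ into a normed space has either finite rank or a kernel of countable dimension. Moreover, $Y$ has no infinite-dimensional separable quotient, and it is not the direct sum of two closed infinite-dimensional subspaces.
\end{corollary}

\begin{proof}
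The first assertion is Corollary \ref{C: dichotomy}(i), applied to the kernel. If $W$ is closed and $Y/W$ is infinite-dimensional, then $W$ has countable dimension, so it is separable. Since $Y$ is not separable, neither is $Y/W$. Finally, in a decomposition into two closed infinite-dimensional subspaces, both summands would have countable dimension, and $Y$ would be separable.
\end{proof}

\subsection{Operators}\label{S: operators}
So far we have only used Proposition \ref{P: polynomial} for multilinear functions. Allowing degree two in one variable lets us describe all operators on $Y$.

\begin{theorem}
Every bounded operator $T\colon Y\to Y$ has the form $cI+K$, where $c\in\R$ and $K$ has finite rank. In particular, $Y$ is not isomorphic to any of its proper subspaces.
\end{theorem}

\begin{proof}
We extend $T$ by continuity to an operator on $X$. For each $\alpha<\omega_1$, choose a finite set $a_\alpha\ni\alpha$ such that $Ty_\alpha\in\spn\{y_\beta\}_{\beta\in a_\alpha}$. Let $A$, $r$, and $n$ be given by the $\Delta$-system lemma. We can assume that $A\cap r=\emptyset$; in particular, $n\geq1$. For $\alpha\in A$, list $a_\alpha\setminus r$ as $(\alpha_1,\dots,\alpha_n)$, with $\alpha_1=\alpha$. These tuples form an uncountable disjoint collection $\mathcal A$. Put $R:=\spn\{y_\beta\}_{\beta\in r}$.

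\begin{claim}\label{Cl: dependent}
For every $x\in X$, the vectors $x$ and $Tx$ are linearly dependent modulo $R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Cl: dependent}]
Otherwise, we can find $w_1,\dots,w_n\in X$ such that $w_0:=Tw_1$ and $w_1,\dots,w_n$ are linearly independent modulo $R$. Let $f_0,\dots,f_n\in X^*$ vanish on $R$ and be biorthogonal to $w_0,\dots,w_n$. Write $\mathbf f(z):=(f_0(z),\dots,f_n(z))\in\R^{n+1}$ and consider
$$P(z_1,\dots,z_n):=\det\big(\mathbf f(Tz_1),\mathbf f(z_1),\dots,\mathbf f(z_n)\big).$$
The functionals $f_j$ and $f_j\circ T$ are countably supported, so $P$ is admissible, with $k_1=2$ and $k_i=1$ for $i>1$. Also, $P(w_1,\dots,w_n)=1$. However, for $(\alpha_1,\dots,\alpha_n)\in\mathcal A$, the vector $\mathbf f(Ty_{\alpha_1})$ is a linear combination of $\mathbf f(y_{\alpha_1}),\dots,\mathbf f(y_{\alpha_n})$. Thus $P(y_{\alpha_1},\dots,y_{\alpha_n})=0$, contradicting Proposition \ref{P: polynomial}.
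\end{proof}

Let $X=X_0\oplus R$ and let $Q$ be the associated projection onto $X_0$. By the claim, every non-zero vector of $X_0$ is an eigenvector of the linear map $QT\flag X_0$. Therefore this map is a multiple $cI$ of the identity. Then $K:=T-cI$ maps $X_0$ into $R$, so its rank is at most $2\dim R$.

For the last assertion, suppose that $T=cI+K$ is injective on $Y$, which forces $c\neq0$. Then $T$ maps the finite-dimensional space $K(Y)$ injectively into itself, hence onto itself. So $cy=Ty-Ky\in T(Y)$ for every $y\in Y$, that is, $T(Y)=Y$.
\end{proof}

\section{Auerbach systems in Banach spaces}\label{S: Auerbach}
This last section contains the proof of Theorem B. As in \cite{HKR}, the plan is to use the fact that the functionals of an Auerbach system attain their norm. It suffices, then, to find a norm for which all norm-attaining functionals lie in the dense subspace of $X^*$ provided by Section \ref{S: existence}. The assumption in the next lemma is a form of Haydon's notion of Talagrand operator \cite{Haydon}, and the proof adapts a standard way of producing polyhedral norms, cf.\ \cite{FPST}.

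\begin{lemma}\label{L: renorming}
Let $X$ be a Banach space and let $(f_\gamma)_{\gamma\in\Gamma}$ and $(g_\gamma)_{\gamma\in\Gamma}$ be families in the unit ball of $X^*$ such that:
\begin{enumerate}[\rm(i)]
\item $(g_\gamma(x))_{\gamma\in\Gamma}\in c_0(\Gamma)$, for every $x\in X$;
\item for every $x\neq0$ there is $\gamma\in\Gamma$ with $|f_\gamma(x)|=\|x\|$ and $g_\gamma(x)\neq0$.
\end{enumerate}
Then, for every norm-dense subspace $Y$ of $X^*$ and every $\e>0$, there is a polyhedral norm $\nn\cdot$ on $X$ such that $\|\cdot\|\leq\nn\cdot\leq(1+\e)\|\cdot\|$ and every norm-attaining functional on $(X,\nn\cdot)$ belongs to $Y$.
\end{lemma}

\begin{proof}
Fix $n_0\geq1$ with $2^{-n_0}\leq\e$. For each index $\iota=(\gamma,n,s)$, where $\gamma\in\Gamma$, $n\geq n_0$, and $s=\pm1$, choose $\varphi_\iota\in Y$ such that
$$\big\|\varphi_\iota-(1-4^{-n})f_\gamma-s2^{-n}g_\gamma\big\|\leq4^{-n}.$$
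Define $\nn x:=\sup_\iota|\varphi_\iota(x)|$. We have
\begin{equation}\label{E: upper}
|\varphi_{(\gamma,n,s)}(x)|\leq\|x\|+2^{-n}|g_\gamma(x)|,
\end{equation}
and so $\nn x\leq(1+\e)\|x\|$. Now fix $x\neq0$. Let $\gamma$ be as in (ii) and let $s$ be the sign of $f_\gamma(x)g_\gamma(x)$. For large $n$,
$$|\varphi_{(\gamma,n,s)}(x)|\geq(1-2\cdot4^{-n})\|x\|+2^{-n}|g_\gamma(x)|>\|x\|.$$
Hence we can pick $t$ with $\|x\|<t<\nn x$. By \eqref{E: upper} and (i), the set $J:=\{\iota\colon|\varphi_\iota(x)|>t\}$ is finite. The functionals $\varphi_\iota$ are uniformly bounded, and therefore
\begin{equation}\label{E: local}
\nn z=\max_{\iota\in J}|\varphi_\iota(z)|\qquad\text{for all $z$ in a neighbourhood of $x$.}
\end{equation}
By compactness of the unit sphere, on each finite-dimensional subspace the norm is the maximum of finitely many of the functions $|\varphi_\iota|$. Thus $\nn\cdot$ is polyhedral.

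Finally, let $x^*$ be a functional of norm one on $(X,\nn\cdot)$ with $x^*(x)=\nn x$, and let $w\in\bigcap_{\iota\in J}\ker\varphi_\iota$. By \eqref{E: local}, for all real $\theta$ of small modulus,
$$x^*(x)+\theta x^*(w)\leq\nn{x+\theta w}=\nn x=x^*(x),$$
so $x^*(w)=0$. It follows that $x^*\in\spn\{\varphi_\iota\}_{\iota\in J}\subseteq Y$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first check that Lemma \ref{L: renorming} applies. Denote by $\delta_\gamma$ the evaluation at $\gamma$. For $X=c_0(\omega_1)$, take $f_\gamma=g_\gamma=\delta_\gamma$ $(\gamma<\omega_1)$. For $X=C([0,\omega_1])$, take
$$f_\gamma=\delta_\gamma\quad(\gamma\leq\omega_1),\qquad g_\gamma=\tfrac12(\delta_\gamma-\delta_{\gamma+1})\quad(\gamma<\omega_1),\qquad g_{\omega_1}=\delta_{\omega_1}.$$
In the latter case, $g_{\gamma_k}(x)\to0$ for every strictly increasing sequence $(\gamma_k)_{k<\omega}$, by continuity of $x$ at its supremum; this gives (i). Condition (ii) holds for the largest $\gamma$ at which $|x|$ attains its maximum.

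In both cases $X^*$ is an $\ell_1$-space whose canonical basis consists of the $\omega_1$ evaluations $\delta_\gamma$. Let $F$ be the space of elements of $X^{**}$ that are countably supported by this basis. Then $X\cap F$ has codimension at most one in $X$: every element of $c_0(\omega_1)$ has countable support, and so does every $x\in C([0,\omega_1])$ with $x(\omega_1)=0$. We apply Theorem \ref{T: existence} and Proposition \ref{P: annihilator} to the Banach space $X^*$. They provide a norm-dense subspace $Y$ of $X^*$ such that
\begin{equation}\label{E: dual}
\{x^*\in Y\colon x^*\flag Z=0\}\ \text{ has countable dimension}
\end{equation}
for every infinite-dimensional subspace $Z$ of $X\cap F$, and hence for every infinite-dimensional subspace $Z$ of $X$.

Let $\nn\cdot$ be the norm that Lemma \ref{L: renorming} associates with $Y$ and $\e$, and suppose that $\{u_\xi;u_\xi^*\}_{\xi<\omega_1}$ is an Auerbach system in $(X,\nn\cdot)$. Each $u_\xi^*$ attains its norm at $u_\xi$, so it belongs to $Y$. The functionals $(u_\xi^*)_{\omega\leq\xi<\omega_1}$ are linearly independent and vanish on the infinite-dimensional space $Z:=\spn\{u_n\}_{n<\omega}$. This contradicts \eqref{E: dual}.
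\end{proof}

By the Hahn--Banach theorem, an Auerbach system in a subspace extends to an Auerbach system in the whole space. We thus arrive at the following consequence, again in ZFC.

\begin{corollary}
There is a non-separable Banach space with a long unconditional basis such that none of its non-separable subspaces has an Auerbach basis.
\end{corollary}

\begin{remark}
The proof of Theorem B needs the norm-attaining functionals to lie in a proper subspace of the dual, which never happens in a reflexive space. We do not know whether every non-separable reflexive space, or even every renorming of $\ell_2(\omega_1)$, contains an uncountable Auerbach system.
\end{remark}

\end{document}
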